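\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Phase diagram and eigenvalue fluctuations of a pseudo-Hermitian $\beta$-Laguerre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tridiagonal pseudo-Hermitian matrices isospectral to the $\beta$-Laguerre ensemble are unstable: two small corner elements drive their eigenvalues onto a balloon-shaped curve with a real tail. So far this picture has rested on the mean characteristic polynomial and on simulations. We analyze individual realizations rigorously, for every $\beta>0$. The spectrum passes through four phases, separated by explicit thresholds. Each eigenvalue away from the Hermitian spectrum is located to within a vanishing fraction of the level spacing. In units of this spacing, the fluctuations along the balloon are Gaussian and of order one, while across it all eigenvalues share one Gaussian displacement of order $\sqrt{\log N}$. The number of real eigenvalues obeys a central limit theorem with variance proportional to $\log N$, and the coefficient is expressed through the angles at which the balloon meets the real axis. The spectrum is thus self-averaging. The characteristic polynomial is not: for a fixed perturbation its relative variance grows as a power of $N$.
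\end{abstract}

\noindent{\it Keywords}: random matrix theory, $\beta$-Laguerre ensemble, pseudo-Hermitian matrices, Hatano--Nelson model, central limit theorem.

\section{Introduction}

The Gaussian and Wishart ensembles are classically indexed by $\beta=1,2,4$. The tridiagonal models of Dumitriu and Edelman \cite{DE02} extend them to all $\beta>0$, and they also offer a simple way of giving up Hermiticity. If the two off-diagonals are made unequal while their products are preserved, the matrix becomes pseudo-Hermitian: it is conjugate to its adjoint through a Hermitian metric, and here its eigenvalues stay real \cite{BP}. When the metric is unbounded, this reality is fragile. Marinello and Pato \cite{MaP} studied the resulting passage to the complex plane in the $\beta$-Hermite case.

The same mechanism operates in the model of Hatano and Nelson \cite{HN}, a disordered ring with asymmetric hopping. Goldsheid and Khoruzhenko \cite{GK98,GK00} proved that its complex eigenvalues gather on a level curve of the Lyapunov exponent, and later that they are regularly spaced on this curve \cite{GK03}. Goldsheid and Sodin \cite{GS} proved, for independent identically distributed potentials, that the eigenvalues in the region where the Lyapunov exponent exceeds the asymmetry are exactly real and exponentially close to the Hermitian ones. These are leading-order results, and they do not resolve the junctions between the curve and the real part of the spectrum.

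The $\beta$-Laguerre case was taken up by Goulart, Oshanin and Pato \cite{GOP}. From the roots of the mean characteristic polynomial they obtained a balloon followed by one real tail, and predicted that it tends to a circle. Their simulations showed that the eigenvalues fluctuate much more across the balloon than along it. To support the use of the mean polynomial they argued that its relative variance vanishes as $N\to\infty$, while noting that they had no rigorous proof of self-averaging.

In this paper we work with the random polynomial itself. We first prove that the spectrum is entirely real, a balloon with two tails, a balloon with one tail, or a smooth closed curve, according to the value of a single parameter (Theorem \ref{t:phase}). We then obtain an expansion of the individual complex eigenvalues (Theorem \ref{t:ind}) and their joint limit law (Theorem \ref{t:two}), which accounts quantitatively for the anisotropy seen in \cite{GOP}. Next we resolve the junctions to within $(\log\log N)^2$ level spacings and deduce a central limit theorem for the number of real eigenvalues (Theorem \ref{t:real}). Two conclusions of \cite{GOP} have to be corrected: the size and centre of the limiting circle (Corollary \ref{c:circle}), and the vanishing of the relative variance (Proposition \ref{p:var}).

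Theorem \ref{t:phase} carries the ideas of \cite{GK00,GK03,GS} over to entries that are not stationary. We know of no counterpart to Theorems \ref{t:two} and \ref{t:real}, either for this ensemble or for the Hatano--Nelson model. Our Hermitian input follows the loop-equation method of Bourgade, Mody and Pain \cite{BMP}, who proved an optimal local law and a logarithmic central limit theorem for $\beta$-ensembles. Their theorems assume a potential analytic on $\R$, which excludes the Laguerre weight, so we derive what we need. We also need the joint law of the characteristic polynomial and the matrix entries, which the eigenvalue density alone does not give.

Section 2 defines the model and its limiting potential. Section 3 estimates the characteristic polynomial and locates the eigenvalues. Section 4 treats the fluctuations, and Sec.~5 concludes.

\section{The pseudo-Hermitian model}

In this Section we recall the ensemble, reduce its spectrum to a scalar equation, and collect the deterministic functions in terms of which the results are stated.

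\subsection{The ensemble with real eigenvalues}

Fix $\beta>0$, $\alpha>0$ and $\gamma>1$, and let $M=\gamma N$, not necessarily an integer. Thus $\gamma=1/c$ in the notation of \cite{GOP}. Take independent variables $a_j\sim\chi_{\beta(M-N+j)}$, $1\le j\le N$, and $b_j\sim\chi_{\beta j}$, $1\le j<N$, and put $b_N=0$. Numbering the rows in the order opposite to that of \cite{GOP}, we define the tridiagonal matrix
\[
J_{jj}=\frac{a_j^2+b_j^2}{\beta N},\qquad J_{j,j+1}=J_{j+1,j}=\frac{a_{j+1}b_j}{\beta N}.
\]
By \cite{DE02}, its eigenvalues have a joint density proportional to
\begin{equation}\label{jpdf}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_j\lambda_j^{p-1}e^{-\beta N\lambda_j/2},\qquad p=\tfrac{\beta}{2}(M-N+1).
\end{equation}
The pseudo-Hermitian matrix of \cite{GOP} has the factors $b_j^{1\pm\alpha}$ in place of $b_j$ on its two off-diagonals, and a diagonal similarity takes it to $\beta NJ$.

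Throughout, ``w.h.p.'' means with probability tending to one, and $O_P$, $o_P$ denote bounds in probability. The positive constants $C,c$ may depend on fixed parameters and on the bounded sets under consideration, but not on $N$.

For any $\delta>0$, the tail bounds for $\chi$ variables show that, outside an event of probability $O(e^{-cN})$,
\begin{equation}\label{entries}
\Big|\frac{a_j}{\sqrt{\beta N}}-\sqrt{\gamma-1+j/N}\Big|\le\delta\quad(j\le N),\qquad \Big|\frac{b_j}{\sqrt{\beta N}}-\sqrt{j/N}\Big|\le\delta\quad(j<N).
\end{equation}
Gershgorin's theorem then places all $\lambda_j$ in an $O(\delta)$-neighbourhood of $I=[x_-,x_+]$, where $x_\pm=(\sqrt\gamma\pm1)^2$.

\subsection{The ensemble with complex eigenvalues}

Adding $\epsilon$ to both corners of the pseudo-Hermitian matrix and applying the same similarity gives the matrix $H_2(\alpha,\epsilon)$ of \cite{GOP}. We study
\begin{equation}\label{model}
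A=\frac{H_2(\alpha,\epsilon)}{\beta N}=J+uE_{1N}+vE_{N1},\qquad u=\kappa\prod_{j<N}b_j^{\alpha},\quad v=\kappa\prod_{j<N}b_j^{-\alpha},
\end{equation}
where $E_{ij}$ are the matrix units, $\kappa=\epsilon/(\beta N)$, and $\epsilon=\epsilon_N$ is any bounded positive sequence. In the expansion of $\det(z-A)$ the corners enter only through $uv=\kappa^2$ and through the two cycles of length $N$. Hence
\begin{equation}\label{eveq}
\det(z-A)=F(z)-Q,\qquad Q=(u+v)\Pi,\qquad \Pi=\prod_{j<N}J_{j,j+1},
\end{equation}
where $F$ is the characteristic polynomial of the Hermitian matrix $J+i\kappa(E_{1N}-E_{N1})$.

Let $P(z)=\det(z-J)$ and $d(z)=\min_j|z-\lambda_j|$. The ordered zeros of $F$ are real and differ from those of $P$ by at most $\kappa$. Since the perturbation has rank two,
\begin{equation}\label{FP}
|F(z)/P(z)-1|\le3\kappa/d(z)\qquad\text{if }d(z)\ge\kappa .
\end{equation}

The variable $\log\chi_\nu$ has mean $\frac12\log\nu+O(\nu^{-1})$, variance $\frac1{2\nu}+O(\nu^{-2})$ and fourth central moment $O(\nu^{-2})$. Consequently $\E\log\Pi=N\ell+O(\log N)$, with
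\[
\ell=\tfrac12\big[\gamma\log\gamma-(\gamma-1)\log(\gamma-1)\big]-1 .
\]
We define a number $g_N$ and a centred random variable $S_N$ by $\log(u\Pi)=N(\ell+g_N)+S_N$. Then
\begin{align}
g_N&=\frac{\log\epsilon}{N}+\frac\alpha2\log\frac{\beta N}{e}+O\Big(\frac{\log N}{N}\Big),\label{gN}\\
S_N&=\sum_{j<N}\big[\log a_{j+1}+(1+\alpha)\log b_j\big]-\E\sum_{j<N}\big[\log a_{j+1}+(1+\alpha)\log b_j\big].\label{SN}
\end{align}
The variance of $S_N$ is $\sigma_N^2+O(1)$, where
\[
\sigma_N^2=\frac{(1+\alpha)^2}{2\beta}\log N .
\]
Since $v/u\le e^{-N}$ w.h.p., we have w.h.p.
\begin{equation}\label{logQ}
\log Q=N(\ell+g_N)+S_N+O(e^{-N}).
\end{equation}

We assume that $g_N\to g\in[-\infty,\infty]$. A fixed $\epsilon$ corresponds to $g=\infty$. If $g<\infty$, then $\kappa\le e^{-cN\log N}$, and (\ref{FP}) allows us to replace $F$ by $P$ wherever $d(z)\ge e^{-CN}$.

\subsection{The limiting potential}

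Let $\mu$ be the Marchenko--Pastur law on $I$, with density $\varrho(x)=\sqrt{(x_+-x)(x-x_-)}/(2\pi x)$. For $z\notin I$ define $\omega=\omega(z)$ and $r=r(z)$ by
\[
z=\gamma+1+\sqrt\gamma\,(\omega+\omega^{-1}),\quad|\omega|<1,\qquad r=\sqrt\gamma\,(\omega^{-1}-\omega).
\]
Then $r^2=(z-x_-)(z-x_+)$, $\omega'=-\omega/r$, and $\im r>0$ when $\im z>0$. The Stieltjes transform $m(z)=\int(z-x)^{-1}d\mu(x)$ and its primitive are
\begin{gather}
m=\frac{z+1-\gamma-r}{2z}=\frac{\omega}{\omega+\sqrt\gamma},\qquad zm-1=\sqrt\gamma\,\omega,\nonumber\\
\Phi(z)=\int\log(z-x)\,d\mu(x)=\log\frac{\sqrt\gamma}{\omega}+\sqrt\gamma\,\omega-(\gamma-1)\log\Big(1+\frac{\omega}{\sqrt\gamma}\Big).\label{Phi}
\end{gather}
In particular $|m(z)|\asymp(1+|z|)^{-1}$.

The function $\Xi=e^\Phi=z-\gamma+O(1/z)$ is analytic and injective on $\C\setminus I$. Indeed, in the upper half-plane $\im\Phi'<0$, so $\Phi$ is injective there, and $0<\im\Phi<\pi$. The lower half-plane is symmetric, and on the two real rays $\Xi$ is monotone and has opposite signs.

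The role of the Lyapunov exponent is played by the continuous function $\Gamma=\re\Phi-\ell$. Setting $|\omega|=1$ in (\ref{Phi}) gives
\begin{equation}\label{Gamma}
\Gamma(x)=\frac12\Big(x-x_0-x_0\log\frac{x}{x_0}\Big),\qquad x\in I,\quad x_0=\gamma-1 .
\end{equation}
It vanishes at the interior point $x_0$, and at the edges it takes the values
\begin{equation}\label{gpm}
g_\pm=\Gamma(x_\pm)=1\pm\Big(\sqrt\gamma-(\gamma-1)\operatorname{artanh}\gamma^{-1/2}\Big),\qquad 0<g_-<1<g_+ .
\end{equation}
The function $\Gamma$ increases strictly with $|\im z|$, and along $\R$ it increases strictly with the distance from $x_0$ on either side. For $g>0$ the \emph{balloon} $\mathcal B_g=\{\Gamma=g\}$ is therefore a closed curve, which meets $\R$ at two points $\xi_-<x_0<\xi_+$. The \emph{tails} are $\mathcal T_g=\{x\in I:\Gamma(x)>g\}$.

We call $\xi=\xi_\pm$ a \emph{junction} if it is interior to $I$. Near it, $\Gamma(x+iy)-g$ equals $\Gamma'(\xi)(x-\xi)+\pi\varrho(\xi)|y|$ to first order. The balloon thus has a corner there, and it meets the axis at an angle $\varphi\in(0,\pi/2)$ given by
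\begin{equation}\label{angle}
\cot\varphi=\frac{\pi\varrho(\xi)}{|\Gamma'(\xi)|}=\frac{\sqrt{(x_+-\xi)(\xi-x_-)}}{|\xi-x_0|}.
\end{equation}

\section{Characteristic polynomial of a single realization}

By (\ref{eveq}) and (\ref{logQ}), locating the eigenvalues amounts to comparing $P$ with $\Xi^N$. We first estimate this ratio, down to the scale of the level spacing, and then draw the consequences.

\subsection{General estimates for matrices of large dimension}

Write $\eta=|\im z|$ and
\begin{gather*}
s(z)=\frac1N\sum_j\frac1{z-\lambda_j},\qquad f=zs-1=\frac1N\sum_j\frac{\lambda_j}{z-\lambda_j},\qquad D=zs^2-(z+1-\gamma)s+1,\\
L(z)=\sum_j\log(z-\lambda_j)-N\Phi(z),\qquad Y=L'=N(s-m).
\end{gather*}
The function $L$ is single-valued outside any interval containing $I$ and all $\lambda_j$, and it vanishes at infinity.

Fix a non-real $z$. Integrating by parts in (\ref{jpdf}) against the vector field $\lambda_j/(z-\lambda_j)$, which vanishes at $\lambda_j=0$, gives the Laguerre loop equation (compare \cite{FRW}). For smooth $\Psi(\lambda)$, bounded together with its gradient, it reads
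\begin{equation}\label{loop}
\E\Big[\Psi\Big(D+\frac{1-2/\beta}{N}f'\Big)\Big]+\frac{2}{\beta N^2}\sum_j\E\Big[\frac{\lambda_j}{z-\lambda_j}\,\partial_j\Psi\Big]=0 .
\end{equation}
The choice of $\Psi$ in the next proof is that of \cite{BMP}.

\begin{lemma}\label{l:loc}
For $z$ in a bounded set with $\eta\ge1/(2N)$, and for $q\ge1$,
\[
\|D(z)\|_{L^q}\le\frac{Cq}{N\eta},\qquad |Y(z)|\le\frac{2N|D(z)|}{\eta+|\im r(z)|}.
\]
\end{lemma}

\begin{proof}
Let $\im z>0$ and $U=2zs-(z+1-\gamma)$. Then $U^2=r^2+4zD$, so $|U|^2\le C(1+|D|)$. Also $\im U=2\im f-\eta$ with $\im f<0$, whence
\[
\frac1N\sum_j\frac{\lambda_j}{|z-\lambda_j|^2}=\frac{|\im f|}{\eta}\le\frac{|U|}{2\eta}.
\]
Take $\Psi=D^{q-1}\bar D^q$ in (\ref{loop}), with $q$ an integer, and use $\partial_jD=U/(N(z-\lambda_j)^2)$. With $\theta=1/(N\eta)\le2$ we obtain
\[
\E|D|^{2q}\le C\theta\,\E\big[|U||D|^{2q-1}\big]+Cq\theta^2\,\E\big[|U|^2|D|^{2q-2}\big].
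\]
By H\"older's inequality, $\Lambda=\|D\|_{L^{2q}}$ satisfies $\Lambda^2\le C\theta(\Lambda+\Lambda^{3/2})+Cq\theta^2(1+\Lambda)$. Hence $\Lambda\le Cq\theta$.

For the second bound, factor
\begin{equation}\label{fact}
D=(s-m)(zs-zm-r).
\end{equation}
We have $\im(zs)<0$ and $\im(zm+r)=(\eta+\im r)/2$, which bounds the second factor from below.
\end{proof}

Since $D$ is analytic, its maximum on the disc of radius $\eta/4$ about $z$ is bounded by a constant times the mean of $|D|$ on the disc of radius $\eta/2$. This maximum therefore obeys the same moment bound when $\eta\ge1/N$. Call a \emph{window} a deterministic interval $W$ of length $K/N$, contained in a fixed bounded set, with $K\to\infty$. The box over $W$ with $1/N\le\eta\le K/N$ is covered by $O(K)$ such discs. Markov's inequality with $q=2\log K$ shows that w.h.p.
\begin{equation}\label{win}
|D(x+i\eta)|\le\frac{C\log K}{N\eta}\qquad\text{for all }x\in W,\quad \frac1N\le\eta\le\frac KN .
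\end{equation}
The number of eigenvalues near $x$ is measured by
\[
T(x)=\sum_j\frac1{1+N^2(x-\lambda_j)^2}=|\im s(x+i/N)|.
\]
For $x$ in a compact subset of $(0,\infty)$, the bound on $U$ gives $|s|\le C(1+|D|^{1/2})$. Hence $\E\,T(x)\le C$, and for a window in such a set, w.h.p.
\begin{equation}\label{T}
T(x)\le|s(x+i/N)|\le C\log K\qquad\text{for all }x\in W .
\end{equation}

Two very close eigenvalues of $J$ can leave the real axis prematurely, so we need a bound on small gaps.

\begin{lemma}\label{l:gap}
Let $W\subset[x_-/2,x_++1]$ be a window. W.h.p., every $\lambda_j\in W$ is at distance greater than $K^{-C}/N$ from all other eigenvalues of $J$. In particular, w.h.p.\ all gaps of $J$ exceed $N^{-C}$.
\end{lemma}

\begin{proof}
Label the eigenvalues in random order and condition on $\lambda_2,\dots,\lambda_N$. The density of $\lambda_1$ is $h(x)\propto x^{p-1}e^{-\beta Nx/2}\prod_{j\ge2}|x-\lambda_j|^\beta$. Let $T^\circ$ be $T$ with the term $j=1$ omitted. The elementary inequality $\frac12\int_{-1}^1\log|1+t/y|\,dt\ge-C/(1+y^2)$ shows that, for $x\in W$, the mean of $\log h$ over $[x-1/N,x+1/N]$ is at least $\log h(x)-CT^\circ(x)-1$. By Jensen's inequality,
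\[
h(x)\le e^{CT^\circ(x)+1}\,\frac N2\int_{x-1/N}^{x+1/N}h(y)\,dy .
\]
Let $T_0=C\log K$ be the bound in (\ref{T}). For $\delta\le1$ let $\Omega$ be the set of $x\in W$ that satisfy $T^\circ(x)\le T_0$ and lie within $\delta/N$ of some $\lambda_j$, $j\ge2$. At most $10T_0$ of these $\lambda_j$ lie within $3/N$ of a point of $\Omega$. So $\Omega$ meets any interval of length $2/N$ in measure at most $CT_0\delta/N$. By Fubini's theorem,
\[
\int_\Omega h\le CT_0e^{CT_0}\delta\int_{W'}h ,
\]
where $W'$ is $W$ enlarged by $1/N$ at both ends.

Now take expectations and multiply by $N$. The expected number of eigenvalues in $W'$ is $O(K)$, because $\E\,T\le C$. Thus the probability that (\ref{T}) holds and some $\lambda_j\in W$ has a neighbour within $\delta/N$ is at most $K^{C'}\delta$. Take $\delta=K^{-C'-1}$. For the last assertion take $W=[x_-/2,x_++1]$.
\end{proof}

To pass from points above the axis to points on it we use the inequality
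\begin{equation}\label{elem}
\log\Big(1+\frac{\eta^2}{t^2}\Big)\le C\log\Big(2+\frac{\eta}{t_0}\Big)\frac{\eta^2}{\eta^2+t^2},\qquad t\ge t_0>0,
\end{equation}
which is checked separately for $t\ge\eta$ and for $t<\eta$.

\begin{lemma}\label{l:glob}
(i) For $\delta>0$, uniformly in $\dist(z,I)\ge\delta$, we have $Y(z)=O_P\big((1+|z|)^{-2}\big)$ and $L(z)=O_P\big((1+|z|)^{-1}\big)$.

(ii) W.h.p., uniformly for $z$ in a bounded set,
\[
\log|P(z)|=N(\ell+\Gamma(z))+\log d(z)+O(N^{4/5}).
\]
\end{lemma}

\begin{proof}
(i) Let $\mathcal C$ be an ellipse with foci $x_\pm$ inside the $\delta/2$-neighbourhood of $I$. Restrict to the event that all $\lambda_j$ lie inside $\mathcal C$ at distance at least $c$ from it; this event holds w.h.p. On $\mathcal C$ we then have $\E|Y|\le C\eta^{-2}$, by Lemma \ref{l:loc} if $\eta\ge1/N$, and by $|Y|\le CN$ otherwise.

The function $|(z-\gamma)^2Y|^{1/4}$ is bounded and subharmonic outside $\mathcal C$. Its supremum over $\dist(z,I)\ge\delta$ is therefore at most $C\int_{\mathcal C}|Y|^{1/4}|dz|$. The expectation of this is at most $C\int_{\mathcal C}\eta^{-1/2}|dz|<\infty$. Integrating $Y$ along vertical rays gives the bound on $L$.

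(ii) Let $\eta_0=N^{-1/4}$. Using (\ref{win}) for a long fixed interval, we get $|Y|\le C\eta^{-2}\log N$ for $\eta\ge\eta_0$. Together with (i) this gives $L=O(N^{1/4}\log N)$ and $|s|\le C$ there, which proves the claim for $\eta\ge\eta_0$.

Let now $z=x+iy$ with $0\le y<\eta_0$. By Lemma \ref{l:gap}, all $\lambda_j$ except the nearest one satisfy $|z-\lambda_j|\ge N^{-C}$. By (\ref{elem}), moving $z$ up to $x+i\eta_0$ changes the sum of $\log|z-\lambda_j|$ over these $j$ by at most
\[
C\log N\cdot N\eta_0\,|\im s(x+i\eta_0)|=O(N^{3/4}\log N).
\]
Finally, $\Gamma$ is Lipschitz because $m$ is bounded.
\end{proof}

\subsection{Loci of the eigenvalues}

We can now describe the spectrum on the global scale.

\begin{theorem}\label{t:phase}
(i) If $g<0$, then w.h.p.\ all eigenvalues of $A$ are real.

(ii) Let $0<g<\infty$ and $\delta>0$. W.h.p., every eigenvalue $z$ of $A$ either satisfies $|\Gamma(z)-g|<\delta$, or is real and lies within $e^{-\delta N/2}$ of some $\lambda_j$. Every $\lambda_j$ with $\Gamma(\lambda_j)\ge g+\delta$ has exactly one eigenvalue of $A$ within this distance. The empirical eigenvalue distribution of $A$ converges weakly, in probability, to
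\[
\mathbf 1_{\mathcal T_g}(x)\,\varrho(x)\,dx+\mathbf 1_{\mathcal B_g}(z)\,\frac{|m(z)|}{2\pi}\,|dz| .
\]
\end{theorem}

\begin{proof}
(i) W.h.p.\ $v\le u\le e^{-cN}$. By Lemma \ref{l:gap} the discs of radius $u=\|A-J\|$ about the $\lambda_j$ are disjoint. By the Bauer--Fike theorem and continuity, each contains exactly one eigenvalue of $A$. This eigenvalue is real because $A$ is real.

(ii) The eigenvalues are bounded w.h.p., since $|F(z)|=Q$ forces $z$ to lie within $Q^{1/N}$ of a zero of $F$. As $F$ has only real zeros, $|F(x+iy)|$ increases with $|y|$. Lemma \ref{l:glob}(ii), applied at $z+iN^{-1/4}$ when $\im z\ge0$, and (\ref{logQ}) give $|F(z)|<Q$ wherever $\Gamma(z)\le g-\delta$.

The same lemma gives $|F(z)|>Q$ wherever $\Gamma(z)\ge g+3\delta/4$ and $d(z)\ge e^{-\delta N/2}$. By Rouch\'e's theorem and Lemma \ref{l:gap}, the disc of radius $e^{-\delta N/2}$ about any $\lambda_j$ with $\Gamma(\lambda_j)\ge g+7\delta/8$ contains exactly one zero of $F-Q$, and this zero is real by symmetry. This proves the first two claims.

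On compact subsets of $\C\setminus(\R\cup\mathcal B_g)$, one of $F$ and $Q$ is exponentially larger than the other. Hence, uniformly there and in probability,
\[
N^{-1}\log|\det(z-A)|\to\ell+\max(\Gamma(z),g).
\]
For probability measures supported in a common bounded set, almost everywhere convergence of the logarithmic potentials implies weak convergence, as used in \cite{GK00}. The limit is $(2\pi)^{-1}\Delta\max(\Gamma,g)$. It equals $\mu$ outside $\mathcal B_g$ and vanishes inside. Across $\mathcal B_g$ the normal derivative jumps by $|\nabla\Gamma|=|m|$. There are no atoms at the junctions, because the potential is continuous.
\end{proof}

With (\ref{gpm}), this gives the following phase diagram.
\begin{center}
\begin{tabular}{ll}
$g<0$ & real spectrum\\
$0<g<g_-$ & a balloon around $x_0$, with a real tail on each side\\
$g_-<g<g_+$ & a balloon with one real tail, on the right\\
$g>g_+$ & a smooth closed curve with no tail
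\end{tabular}
\end{center}
By (\ref{gN}), complex eigenvalues appear at $\epsilon=(\beta N/e)^{-\alpha N/2}e^{o(N)}$. They appear around $x_0$, in the interior of the spectrum.

The shape described in \cite{GOP} is the third phase. For the parameters $N=60$, $M=80$, $\beta=1$, $\alpha=1/2$, $\epsilon=10$ used there, the leading terms of (\ref{gN}) give $g_N\approx0.8$, while $g_-\approx0.28$ and $g_+\approx1.72$.

\subsection{Individual eigenvalues and the limit of a fixed perturbation}

For $k\in\mathbb Z/N\mathbb Z$, define the classical location $\hat z_k\notin I$, whenever it exists, by
\begin{equation}\label{class}
\Xi(\hat z_k)=\exp\big(\ell+g_N+2\pi ik/N\big).
\end{equation}
These points lie on $\mathcal B_{g_N}$, with local spacing $2\pi/(N|m|)$.

\begin{theorem}\label{t:ind}
Let $0<g\le\infty$ and $\delta>0$. W.h.p., to each $\hat z_k$ with $\dist(\hat z_k,I)\ge\delta$ there corresponds an eigenvalue $z_k$ of $A$. These eigenvalues are distinct, they include all eigenvalues at distance at least $2\delta$ from $I$, and, uniformly in $k$,
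\begin{equation}\label{exp}
N\,m(\hat z_k)\,(z_k-\hat z_k)=S_N-L(\hat z_k)+O_P\Big(\frac{\log N}{N}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $\tilde L=L+\log(F/P)$ and $\tilde S=\log Q-N(\ell+g_N)$. On $\dist(z,I)\ge\delta/2$ we have $\tilde L-L=O(N^{-1}(1+|z|)^{-1})$, by (\ref{FP}). By Cauchy's estimate, $\tilde L$ and $\tilde L'$ obey the bounds of Lemma \ref{l:glob}(i).

For complex $\tau$ with $|\tau|\le\log N$, let $z_k(\tau)=\Xi^{-1}\big(\Xi(\hat z_k)e^{\tau/N}\big)$. This solves $dz/d\tau=1/(Nm(z))$. It is therefore well defined, and it stays within $C(1+|\hat z_k|)N^{-1}\log N$ of $\hat z_k$. Since $F=\Xi^Ne^{\tilde L}$, the point $z_k(\tau)$ is an eigenvalue if
\begin{equation}\label{fix}
\tau=\tilde S-\tilde L(z_k(\tau)).
\end{equation}
Uniformly in $k$, the right-hand side is $O_P(\sqrt{\log N})$ and its $\tau$-derivative is $O_P(1/N)$. It is thus w.h.p.\ a contraction of the disc $|\tau|\le\log N$, and we let $z_k$ correspond to its fixed point. The point $z_k$ determines $\tau$ through (\ref{fix}), and hence determines $k$. So the $z_k$ are distinct.

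Conversely, let $z$ be an eigenvalue with $\dist(z,I)\ge2\delta$, and put $\tau=\tilde S-\tilde L(z)$. Then $(\Xi(z)e^{-\tau/N})^N=e^{N(\ell+g_N)}$. Following the same differential equation backwards leads from $z$ to some $\hat z_k$ with $\dist(\hat z_k,I)\ge\delta$, so $z=z_k$.

Finally, $|m'|\le C|m|^2$ in this region, so $Nm(\hat z_k)(z_k-\hat z_k)=\tau+O(|\tau|^2/N)$. Combining this with (\ref{fix}) and (\ref{logQ}) gives (\ref{exp}).
\end{proof}

If $g>g_+$, all $N$ classical locations exist and stay away from $I$, so the theorem accounts for the whole spectrum. Uniqueness in (\ref{fix}) gives $z_{-k}=\bar z_k$, so $z_k$ is real exactly when $k\equiv-k$. For fixed $\epsilon$ we have moreover $|z_k|\to\infty$, and (\ref{fix}) becomes $\Xi(z_k)=Q^{1/N}e^{2\pi ik/N}+O_P(1/N)$. With $\Xi(z)=z-\gamma+O(1/z)$ and (\ref{gN}), this proves the following.

\begin{corollary}\label{c:circle}
If $g>g_+$, then w.h.p.\ $A$ has exactly one real eigenvalue for odd $N$, and exactly two for even $N$. For fixed $\epsilon$, the eigenvalues of $H_2(\alpha,\epsilon)$ are $\beta M+Re^{2\pi ik/N}+o_P(N)$, uniformly in $k$, where
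\[
R=\beta NQ^{1/N}=(1+o_P(1))\,\frac{\gamma^{\gamma/2}}{(\gamma-1)^{(\gamma-1)/2}}\Big(\frac{\beta N}{e}\Big)^{1+\alpha/2}.
\]
\end{corollary}

The circle predicted in \cite{GOP} has centre $N$ and radius $N^{1+\alpha/2}/2$. The exponent is confirmed, but the centre and the prefactor are different. Also, for fixed $\epsilon$ both the tail and the corner disappear at finite $N$, w.h.p.

\section{Fluctuations of the spectrum}

Equation (\ref{exp}) displays two sources of randomness: the scalar $S_N$, which comes from the corner, and the function $L$, which comes from the Hermitian spectrum. In this Section we find their joint law and apply it to the complex and the real eigenvalues.

\subsection{Gaussian limit of the logarithm of the characteristic polynomial}

Let $\zeta_0,\zeta_1,\dots$ be independent real standard normal variables, and let
\[
\cL(z)=\Big(\frac1\beta-\frac12\Big)\log(1-\omega^2)+\sqrt{\frac2\beta}\,\sum_{n\ge1}\frac{\zeta_n\,\omega^n}{\sqrt n},\qquad\omega=\omega(z).
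\]
Its covariance, taken without complex conjugation, is $-\frac2\beta\log(1-\omega(z)\omega(w))$. The convergence of $L$ alone in part (i) below is the classical central limit theorem for linear statistics \cite{Joh,DE06}. In part (ii) it is the Laguerre analogue of a result of \cite{BMP}. What we need in addition is the independence from $S_N$.

\begin{lemma}\label{l:clt}
(i) The pair $(S_N/\sigma_N,L)$ converges in distribution to $(\zeta_0,\cL)$, in the topology of locally uniform convergence on $\C\setminus I$.

(ii) Let $\eta_*=(\log N)^3/N$. Take finitely many deterministic sequences $\xi$ converging to distinct interior points of $I$, none equal to $x_0$. Then $S_N/\sigma_N$ and the real and imaginary parts of the variables $\sqrt{\beta/\log N}\,L(\xi+i\eta_*)$ converge jointly to independent standard normal variables.
\end{lemma}

\begin{proof}
\emph{Gaussian approximation.} Let $\Theta$ be a finite complex measure, symmetric under conjugation so that $Z=\int Yd\Theta$ is real. Suppose it is supported in a fixed bounded set, at points where $|\im r|\ge c$ and $\eta\ge1/N$. Lemma \ref{l:loc} and Cauchy's estimate give there
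\[
\E|Y|\le C/\eta,\qquad\E|Y|^2+\E|Y'|\le C/\eta^2 .
\]
Take $\Psi=e^{itZ}$ in (\ref{loop}). By (\ref{fact}), $ND=-rY+zY^2/N$, so
\begin{equation}\label{stein}
r(z)\,\E[\Psi Y(z)]=\E\Big[\Psi\Big(\frac{zY^2}{N}+\Big(1-\frac2\beta\Big)f'(z)+\frac{2it}{\beta}\int f[z,w,w]\,\Theta(dw)\Big)\Big].
\end{equation}
Here $f[z,w,w]=N^{-1}\sum_j\lambda_j(z-\lambda_j)^{-1}(w-\lambda_j)^{-2}$ is the second divided difference of $f$.

Write $f=\sqrt\gamma\,\omega+f_1/N$ with $f_1=zY$. We claim that
\[
\E\big|f_1[z,w,w]\big|\le\frac{C}{\eta_z\eta_w^2}.
\]
For $|z-w|\le\eta_w/4$ this is Cauchy's estimate. Otherwise $\eta_z\le5|z-w|$, and the claim follows from
\[
f_1[z,w,w]=\frac{f_1(z)-f_1(w)}{(z-w)^2}-\frac{f_1'(w)}{z-w}.
\]
For the deterministic part, we use $\omega'=-\omega/r$ and
\[
\frac{\sqrt\gamma\,(\omega(w)-\omega(z))}{w-z}=-\frac{\omega(z)\omega(w)}{1-\omega(z)\omega(w)}
\]
to obtain
\[
\Big(1-\frac2\beta\Big)\frac{\sqrt\gamma\,\omega'(z)}{r(z)}=\E\cL'(z),\qquad\frac2\beta\,\frac{\sqrt\gamma\,\omega[z,w,w]}{r(z)}=\operatorname{Cov}\big(\cL'(z),\cL'(w)\big).
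\]
Divide (\ref{stein}) by $r(z)$ and integrate against $\Theta$. Let $a_\Theta$ and $v_\Theta$ be the mean and variance of $\int\cL'd\Theta$. Then $\phi(t)=\E e^{itZ}$ satisfies
\[
\phi'(t)=(ia_\Theta-tv_\Theta)\phi(t)+O\big((1+|t|)e_\Theta\big),\qquad e_\Theta=\frac1N\int\frac{d|\Theta|}{\eta^2}\,\Big(1+\int\frac{d|\Theta|}{\eta}\Big).
\]
Thus $Z$ is asymptotically normal with these parameters whenever they converge and $e_\Theta\to0$.

Taking point masses for $\Theta$ shows that $Y\to\cL'$ at any finite set of non-real points. The tightness given by Lemma \ref{l:glob}(i), with $L(\infty)=0$, then yields $L\to\cL$.

For (ii), write $L(\xi+i\eta_*)=-\int_{\xi+i\eta_*}^{\xi+i}Y\,dz+O_P(1)$. Let $\Theta$ be $(\log N)^{-1/2}$ times a fixed linear combination of $dz$ on these segments and on their mirror images. Then $e_\Theta=O(1/(N\eta_*))\to0$ and $a_\Theta\to0$. Among all pairs of endpoints, $\log(1-\omega(z)\omega(w))$ is unbounded only for $z=\xi\pm i\eta_*$ and $w=\bar z$. For these it equals $\log\eta_*+O(1)\sim-\log N$. This gives the asserted covariances.

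\emph{Independence from $S_N$.} Let $n_0=\lfloor N/\log N\rfloor$, and let $S'$ be the part of (\ref{SN}) that involves $b_1,\dots,b_{n_0}$. Then $\Var(S_N-S')=O(\log\log N)$, and $S'/\sigma_N$ is asymptotically standard normal by Lyapunov's theorem. Let $\mathcal F$ be generated by all the remaining entries, so that $S'$ is independent of $\mathcal F$. It suffices to show that $L(z)-\E[L(z)|\mathcal F]\to0$ in $L^2$, for fixed non-real $z$ and for $z=\xi+i\eta_*$.

The Poincar\'e inequality for the Gamma distribution \cite{BGL} states that $\Var\psi(\chi_\nu)\le\frac12\E|\psi'(\chi_\nu)|^2$ for every $\nu>0$. With $G=(z-J)^{-1}$, its tensorized form gives
\begin{equation}\label{poin}
\E\big|L(z)-\E[L(z)|\mathcal F]\big|^2\le\frac{2}{(\beta N)^2}\sum_{j\le n_0}\E\big|b_jG_{jj}+a_{j+1}G_{j,j+1}\big|^2 .
\end{equation}
Since $\|G\|\le N$, the exponentially unlikely complement of (\ref{entries}) contributes $o(1)$. The right-hand side is therefore $O(n_0/N)+o(1)$, provided that on (\ref{entries}) we have $|G_{ij}|\le C$ for $i,j\le n_0+1$. For fixed non-real $z$ this is clear.

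For $z=\xi+i\eta_*$ we have $|z-x_0|\ge c_0>0$. Let $J^\circ$ be the block formed by the first $n_1=\lfloor\delta N\rfloor$ rows and columns of $J$. If $\delta$ is small, (\ref{entries}) gives $\|J^\circ-x_0\|\le c_0/2$. Because $J^\circ$ is tridiagonal, the Neumann series for $G^\circ=(z-J^\circ)^{-1}$ yields $|G^\circ_{ij}|\le C2^{-|i-j|}$. By the Schur complement formula,
\[
G_{ij}=G^\circ_{ij}+G^\circ_{i,n_1}\,J_{n_1,n_1+1}^2\,G_{n_1+1,n_1+1}\,G^\circ_{n_1,j}.
\]
For $i,j\le n_0+1$ the last term is $O(N4^{n_0-n_1})=o(1)$, as required.
\end{proof}

\subsection{Fluctuations of the complex eigenvalues along two directions}

The outward unit normal to the balloon is $\bar m/|m|$. Hence the real and imaginary parts of
\[
\Delta_k=\frac{N\,m(\hat z_k)}{2\pi}\,(z_k-\hat z_k)
\]
are the displacements of $z_k$ across and along the balloon, in units of the local spacing. Theorem \ref{t:ind} and Lemma \ref{l:clt}(i) give their law at once.

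\begin{theorem}\label{t:two}
Let $0<g\le\infty$. For any $\delta>0$, uniformly over $k$ with $\dist(\hat z_k,I)\ge\delta$,
\[
\re\Delta_k=\frac{S_N}{2\pi}+O_P(1).
\]
Take finitely many sequences $k=k_N$ with $\hat z_k\to z\in(\C\setminus I)\cup\{\infty\}$, and put $\cL(\infty)=0$. Then, jointly and in distribution,
\[
\frac{\re\Delta_k}{\sqrt{\log N}}\to\frac{1+\alpha}{2\pi\sqrt{2\beta}}\,\zeta_0,\qquad\Delta_k-\frac{S_N}{2\pi}\to-\frac{\cL(z)}{2\pi},
\]
with the same $\zeta_0$ for all $k$. In particular $\im\Delta_k$ is asymptotically normal, independent of $\zeta_0$, with variance
\[
\frac{1}{4\pi^2\beta}\log\frac{|1-\omega(z)^2|}{1-|\omega(z)|^2}.
\]
\end{theorem}

The anisotropy observed in \cite{GOP} therefore grows without bound, as $\sqrt{\log N}$. The large transverse fluctuation is a single collective mode, in which the whole balloon expands or contracts. It originates in the entries $b_j$ with $j\ll N$. Its absolute size varies along the balloon as $1/|m|=|1+\sqrt\gamma/\omega|$. For fixed $\epsilon$ the tangential fluctuations vanish in units of the spacing, and only the collective mode survives.

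\subsection{The number of real eigenvalues}

Let $\mathcal N$ be the number of real eigenvalues of $A$, counted with multiplicity. Its fluctuations are produced at the junctions, which Theorems \ref{t:phase} and \ref{t:ind} do not resolve.

\begin{theorem}\label{t:real}
Let $0<g<g_+$ and $g\ne g_-$. Then $\big(\mathcal N-N\mu(\mathcal T_{g_N})\big)/\sqrt{\log N}$ converges in distribution to a centred normal variable with variance
\[
\frac1{\pi^2\beta}\bigg[\frac{(1+\alpha)^2}{2}\Big(\sum\cot\varphi\Big)^2+\sum\frac1{\sin^2\varphi}\bigg].
\]
The sums run over the junction angles (\ref{angle}) of $\mathcal B_g$, of which there are two for $g<g_-$ and one for $g>g_-$.
\end{theorem}

\begin{proof}
\emph{Estimates in a window.} Let $W$ be a window of length $K/N$ centred at $\xi$ and contained in a fixed compact subset of the interior of $I$. Put $X=L(\xi+iK/N)$ and $n(x)=\#\{j:\lambda_j>x\}$. By a \emph{midpoint} we mean the midpoint of two consecutive $\lambda_j$. We claim that w.h.p., for all $x\in W$,
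\begin{align}
\log|F(x)|&\le N(\ell+\Gamma(x))+\re X+C\log^2K,\label{up}\\
\log|F(x)|&\ge N(\ell+\Gamma(x))+\re X-C\log^2K\qquad\text{if $x$ is a midpoint},\label{low}\\
n(x)&=N\mu\big((x,\infty)\big)+\pi^{-1}\im X+O(\log^2K).\label{count}
\end{align}
Indeed, $\im r\ge c$ in the box over $W$, so (\ref{win}) gives $|Y|\le C\eta^{-1}\log K$ there. Integrating vertically from $x+i/N$ to $x+iK/N$, and then horizontally, we get $L(x+i/N)=X+O(\log^2K)$. Also $N\Phi(x+i/N)=N\Phi(x+i0)+O(1)$. Now (\ref{up}) follows from $|F(x)|\le|F(x+i/N)|$.

At a midpoint, Lemma \ref{l:gap}, applied to $W$ enlarged by $1/N$, gives $d(x)\ge K^{-C}/N$. By (\ref{elem}) and (\ref{T}),
\[
\log|P(x+i/N)|-\log|P(x)|\le C\,T(x)\log K\le C\log^2K ,
\]
which proves (\ref{low}).

For (\ref{count}), put $t_j=N(x-\lambda_j)$. The quantity $\arg(t_j+i)-\pi\mathbf 1_{t_j<0}$ differs from $t_j/(1+t_j^2)$ by $O(1/(1+t_j^2))$. Summing over $j$ and using (\ref{T}),
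\[
\im\sum_j\log(x+i/N-\lambda_j)-\pi n(x)=\re s(x+i/N)+O(T(x))=O(\log K).
\]
Since $\im\Phi(x+i0)=\pi\mu((x,\infty))$, this gives (\ref{count}).

\emph{Location of the transition.} Let $\xi$ be a junction of $\mathcal B_{g_N}$. Call the side of $\xi$ that faces $x_0$ inner, and the other side outer. We show that w.h.p., except very near the junctions, the following holds in a small fixed neighbourhood of $I$ in $\R$:
\begin{equation}\label{dich}
|F|<Q\ \text{ at all inner points},\qquad|F|>Q\ \text{ at all outer midpoints}.
\end{equation}
Outside fixed neighbourhoods of the junctions, this follows from Lemmas \ref{l:gap} and \ref{l:glob}(ii), as in the proof of Theorem \ref{t:phase}.

Next take for $W$ a small interval of fixed length centred at $\xi$. Then $X=O_P(1)$ and $\log K=O(\log N)$. Since $\Gamma'(\xi)$ is bounded away from zero, (\ref{logQ}), (\ref{up}) and (\ref{low}) give (\ref{dich}) for $|x-\xi|\ge(\log N)^3/(2N)$.

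Finally take $K=(\log N)^3$, so that $X=L(\xi+i\eta_*)$. In this window $N(\Gamma(x)-g_N)=N\Gamma'(\xi)(x-\xi)+o(1)$. Define the random junction
\[
\tilde\xi=\xi+\frac{S_N-\re X}{N\Gamma'(\xi)} .
\]
By Lemma \ref{l:clt}(ii), $\tilde\xi-\xi=O_P(\sqrt{\log N}/N)$, well inside the window. The same three estimates now give (\ref{dich}) for $|x-\tilde\xi|\ge C(\log\log N)^2/N$, with the two sides taken relative to $\tilde\xi$.

\emph{Counting.} The inner side carries no eigenvalue of $A$. On the outer side the sign of $F$ alternates from one midpoint to the next, so by (\ref{dich}) $F-Q$ has a zero between any two consecutive midpoints. Conversely, $F$ has only real zeros, and those of $F'$ interlace them. By Rolle's theorem, the number of zeros of $F-Q$ on a half-line exceeds that of $F$ by at most two. By (\ref{count}), the excluded zone around $\tilde\xi$ contains $O((\log\log N)^2)$ of the $\lambda_j$.

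Up to an error of this order, the number of real eigenvalues to the right of $x_0$ is therefore $n(\tilde\xi_+)$. If $g<g_-$, the number to the left of $x_0$ is $N-n(\tilde\xi_-)$, with the same error. If $g>g_-$ it is at most one, because for small $\delta$ we have $|F|<Q$ on $[x_--\delta,x_0]$, and $F$ is monotone further to the left.

Inserting $\tilde\xi_\pm$ into (\ref{count}) and using (\ref{angle}), we arrive at
\[
\mathcal N-N\mu(\mathcal T_{g_N})=\frac1\pi\sum_{\pm}\Big[(\re X_\pm-S_N)\cot\varphi_\pm\pm\im X_\pm\Big]+O_P\big((\log\log N)^2\big).
\]
The sum runs over the junctions that are present, and the angles are those of $\mathcal B_{g_N}$, which converge to those of $\mathcal B_g$. Lemma \ref{l:clt}(ii) and $1+\cot^2\varphi=1/\sin^2\varphi$ complete the proof.
\end{proof}

\subsection{Variance of the characteristic polynomial}

We return to the criterion used in \cite{GOP}, namely the relative variance
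\[
\Sigma_r(z)=\frac{\E|\det(z-A)|^2}{|\E\det(z-A)|^2}-1 .
\]
It is argued there that $\Sigma_r\to0$, in particular at the point that corresponds to $z=x_-$ in our units. The opposite is true.

\begin{proposition}\label{p:var}
For fixed $\epsilon>0$, $0<\alpha\le1$ and $z\in\C$,
\[
\Sigma_r(z)\asymp N^{(1+\alpha)^2/(2\beta)}.
\]
\end{proposition}

\begin{proof}
We have $|F(z)|\le(|z|+\kappa+N^{-1}\tr J)^N$, and $\beta N\tr J$ is a $\chi^2$ variable with $\beta NM$ degrees of freedom. Hence $\|F(z)\|_{L^2}\le C^N$. By independence and $\alpha\le1$, also $\|v\Pi\|_{L^2}\le C^N$. On the other hand, $\E[u\Pi]\ge e^{N(\ell+g_N)}\ge e^{cN\log N}$ by Jensen's inequality. So $u\Pi$ dominates both moments of (\ref{eveq}), and
\[
\Sigma_r+1\sim\frac{\E e^{2S_N}}{(\E e^{S_N})^2}.
\]
For fixed $t>0$, Stirling's formula gives $\log\E\chi_\nu^t-t\,\E\log\chi_\nu=t^2/(4\nu)+O(\nu^{-2})$. Therefore $\log\E e^{tS_N}=t^2\sigma_N^2/2+O(1)$, and the ratio is $e^{\sigma_N^2+O(1)}$.
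\end{proof}

The same computation at $z=0$ measures the bias of the mean polynomial. The product of the moduli of its roots is $\exp[N(\ell+g_N)+\sigma_N^2/2+O(1)]$. For the eigenvalues of a sample, the product is $\exp[N(\ell+g_N)+S_N+o_P(1)]$. In terms of the geometric mean radius, the roots of the mean polynomial thus lie about $\sigma_N^2/(4\pi)$ spacings too far out. This is invisible on the global scale, but it is asymptotically larger than the actual fluctuations, which amount to $\sigma_N/(2\pi)$ spacings.

\section{Conclusion}

We have described the spectrum of the perturbed pseudo-Hermitian $\beta$-Laguerre ensemble for individual realizations. The balloon is a level curve of the Marchenko--Pastur potential, and the thresholds $0$, $g_-$ and $g_+$ separate four phases. The eigenvalues on the balloon follow the quantization rule (\ref{class}), with Gaussian corrections that split into a collective transverse mode and a bounded analytic field. The number of real eigenvalues fluctuates on the scale $\sqrt{\log N}$, with an explicit variance. Self-averaging holds for the spectrum and for $N^{-1}\log|\det(z-A)|$, but fails for the determinant itself.

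Our results do not cover the square case $\gamma=1$ or the critical windows at $g=0$ and $g=g_\pm$. Near $g=g_\pm$ the junction reaches a spectral edge, where Airy-type statistics should enter. Near $g=0$ the first complex pair is selected by the smallest positive local maximum of $F$, which is an extreme-value problem for a logarithmically correlated field. We expect the method to apply also to the $\beta$-Hermite and $\beta$-Jacobi ensembles.

\end{document}
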